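# Algebraic K-theory of the K(n)-local sphere, away from p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge1$ and $2p-2>n^2+n$. We prove that after inverting $p$, the algebraic $K$-theory of the $K(n)$-local sphere splits as $K(\mathbb Z_p)\vee\Sigma K(\mathbb F_p)$. This determines its rational $K$-groups, and their torsion prime to $p$, at every height. We also prove that the map from the $E(n)$-localization of the $p$-complete sphere induces an equivalence in $K$-theory away from $p$.

## Introduction

The subject of this paper is the algebraic $K$-theory of the $K(n)$-local sphere $L_{K(n)}S$, where $K(n)$ is Morava $K$-theory of height $n\ge1$ at a prime $p$. Waldhausen [Wa84] proposed to approach $K(S)$ through the chromatic localizations of $S$. The spectra $K(L_{K(n)}S)$ are among the main targets of the program that Ausoni and Rognes [AR02] built on that proposal.

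The ring $L_{K(n)}S$ is not connective, so the usual comparisons with discrete rings and cyclic homology do not apply to it. Levy [Le22, Thm. A] overcame this at height one. For $n\ge2$ we know of no calculation of its $K$-groups, even rationally. Here we compute them after inverting $p$, at every height, for all sufficiently large primes. We write $K$ for connective algebraic $K$-theory, and $S_p$ for the $p$-complete sphere.

**Theorem 0.1.** *Suppose that $2p-2>n^2+n$.*

*(a) There is an equivalence of spectra*
$$K(L_{K(n)}S)[1/p]\simeq K(\mathbb Z_p)[1/p]\vee\Sigma K(\mathbb F_p)[1/p].$$
*The first summand is included by the unit map $S_p\to L_{K(n)}S$.*

*(b) Hence*
$$K_i(L_{K(n)}S)[1/p]\cong\begin{cases}\mathbb Z[1/p]& i=0,\\ \mathbb Z[1/p]\oplus\mathbb Z/(p-1)\oplus\mathbb Q_p& i=1,\\ K_i(\mathbb Z_p)[1/p]\oplus\mathbb Z/(p^m-1)& i=2m\ge2,\\ K_i(\mathbb Z_p)[1/p]& i\ge3\text{ odd.}\end{cases}$$

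Part (a) is Theorem 4.5. Part (b) follows from it by Quillen's calculation of $K_*(\mathbb F_p)$.

Burklund and Levy have announced the same formula for the $E(n)$-local sphere $L_nS_p$ and for its telescopic variant; see the introduction of [Le22]. The $p$-torsion perfect modules over those rings are generated by localized finite spectra. The ring $L_{K(n)}S$ presents a further difficulty. Its $p$-torsion perfect modules have a layer at each height $0<t<n$ that is governed by the iterated localization $L_{K(t)}L_{K(n)}S$. These iterated localizations do not occur for $n=1$. They are the subject of the chromatic splitting problem, for which see the recent papers [BMR+26] and [OAI26]. Our second result says that their extra homotopy makes no contribution to $K$-theory away from $p$.

**Theorem 0.2.** *Suppose that $2p-2>n^2+n$. Then the localization map induces an equivalence*
$$K(L_nS_p)[1/p]\xrightarrow{\ \simeq\ }K(L_{K(n)}S)[1/p].$$

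This is proved as Theorem 4.7. For $n=1$ both theorems follow from Levy's work, at all primes. For $n=2$ our hypothesis reads $p\ge5$, and for $n=3$ it reads $p\ge11$. We do not treat smaller primes, $p$-primary torsion, or negative $K$-groups.

The proofs use nothing about chromatic splitting at the heights $0<t<n$. In Section 1 we show that for a $p$-torsion stable category, $K$-theory away from $p$ depends only on the homotopy $2$-category. This lets us use the algebraicity theorem of Patchkoria and Pstrągowski [PP21], even though their equivalence is not one of stable $\infty$-categories.

On the algebraic side the layers are described by coconnective rings. By the dévissage theorem of Burklund and Levy [BL23], we only need to know these rings in degree zero. That is a question about invariants of the Morava stabilizer group, which we answer in Section 2. The algebraic calculation occupies Section 3, and in Section 4 we return to spectra.

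## §1. Algebraic K-theory of p-torsion categories

**1.1. Conventions.** Stable categories are stable $\infty$-categories. We write $\operatorname{map}(X,Y)$ for a mapping spectrum, $\operatorname{Map}(X,Y)$ for the mapping space, and $\iota\mathcal C$ for the space of objects of $\mathcal C$. For small $\mathcal C$, the spectrum $\Sigma K(\mathcal C)$ is associated to the connected $E_\infty$-space $|\iota S_\bullet\mathcal C|$. When $\mathcal C$ is idempotent complete, $K(\mathcal C)$ is the connective cover of the nonconnective spectrum $\mathbb K(\mathcal C)$ of [BGT13].

We call $\mathcal C$ *$p$-torsion* if the identity of each object is killed by a power of $p$. For an $S$-algebra $A$, the thick subcategory $\operatorname{Tors}(A)\subset\operatorname{Perf}(A)$ generated by $A/p$ is an example. If $K_0(A)\to K_0(A[1/p])$ is onto, then the localization theorem gives a cofiber sequence
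$$K(\operatorname{Tors}(A))\to K(A)\to K(A[1/p]).$$

A spectrum is *coconnective* if its homotopy groups vanish in positive degrees. We need the following case of [BL23, Thm. 1.1].

**Theorem 1.2 (Burklund–Levy).** *Let $B$ be a coconnective $S$-algebra such that $\pi_0B$ is a finite product of fields. Then $K(\pi_0B)\to K(B)$ is an equivalence, and $\mathbb K_{-1}(B)=0$.*

**1.3. Homotopy 2-categories.** The homotopy $2$-category $h_2\mathcal C$ has the same objects as $\mathcal C$, and mapping spaces $\tau_{\le1}\operatorname{Map}(X,Y)$. It maps to the ordinary homotopy category $h\mathcal C$. The $K$-theory of higher homotopy categories was studied by Raptis [Ra22], who compared it with $K(\mathcal C)$ in low degrees. We use such a comparison in all degrees, after inverting $p$.

In this section a space is called *acyclic* if it has the $\mathbb Z[1/p]$-homology of a point. By the Serre spectral sequence, maps with acyclic homotopy fibers are $\mathbb Z[1/p]$-homology equivalences and are closed under composition.

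**Lemma 1.4.** *Let $\mathcal C$ be stable, and let $G$ be a finite simplicial set of dimension at most two. The homotopy fibers of*
$$\iota\operatorname{Fun}(G,\mathcal C)\to\iota\operatorname{Fun}(G,h_2\mathcal C)$$
*are nonempty. If $\mathcal C$ is $p$-torsion, they are acyclic.*

*Proof.* Add the simplices one at a time. If $G$ is obtained by attaching $\Delta^k$ to $G'$, the map factors through
$$\iota\operatorname{Fun}(G',\mathcal C)\times_{\iota\operatorname{Fun}(G',h_2\mathcal C)}\iota\operatorname{Fun}(G,h_2\mathcal C).$$
The second map in this factorization is a base change of the map for $G'$.

Put $F(X,Y)=\Omega^\infty\tau_{\ge2}\operatorname{map}(X,Y)$. For $k=0,1,2$, a homotopy fiber of the first map is respectively a connected delooping of some $F(X,X)$, a space $F(X,Y)$, or a space $\Omega F(X,Y)$. These spaces are connected and simple. If $\mathcal C$ is $p$-torsion, their homotopy groups are killed by a power of $p$, so they are acyclic. ∎

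**Proposition 1.5.** *Let $\mathcal C$ and $\mathcal D$ be stable, and let $\Phi\colon h_2\mathcal C\to h_2\mathcal D$ be an equivalence.*

*(a) $\Phi$ preserves cofiber sequences, and hence thick subcategories. If $\mathcal C$ and $\mathcal D$ have countable products, it preserves sequential homotopy limits up to isomorphism.*

*(b) If $\mathcal C$ and $\mathcal D$ are small and $p$-torsion, then $\Phi$ induces an equivalence $K(\mathcal C)[1/p]\simeq K(\mathcal D)[1/p]$.*

*Proof.* (a) By the Yoneda lemma in $h\mathcal C$, a square with corners $X_{ab}$ is a pushout if and only if
$$\operatorname{Map}(X_{11},Z)\to\operatorname{Map}(X_{10},Z)\times_{\operatorname{Map}(X_{00},Z)}\operatorname{Map}(X_{01},Z)$$
is a bijection on $\pi_0$ for all $Z$. The set of components of a homotopy pullback is unchanged when the three spaces are $1$-truncated. So this is a condition on the image of the square in $h_2\mathcal C$. Call a square in $h_2\mathcal C$ *distinguished* if it satisfies the condition.

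The equivalence $\Phi$ preserves zero objects and distinguished squares. Every square in $h_2\mathcal D$ lifts to $\mathcal D$, by Lemma 1.4. Hence $\Phi$ preserves cofiber sequences. It also preserves products, and a sequential homotopy limit is the fiber of the map $1-\text{shift}$ on a product.

(b) Let $\operatorname{Ar}[m]$ be the poset of pairs $0\le i\le j\le m$. Let $G_m$ be the $2$-dimensional subcomplex of its nerve formed by the vertices, unit edges and unit squares.

The inclusion of $G_m$ is a categorical equivalence. To see this, add the vertices in lexicographic order. Adding $(i,j)$ cones off the poset of its predecessors. If $0<i<j$, that poset contains the cofinal span
$$(i-1,j)\leftarrow(i-1,j-1)\to(i,j-1),$$
and in $G_m$ we cone off just this span. Otherwise the poset is empty or has a greatest element, which is what we cone off in $G_m$. Hence the conclusion of Lemma 1.4 holds for $\operatorname{Ar}[m]$.

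Let $S_m(h_2\mathcal C)\subset\iota\operatorname{Fun}(\operatorname{Ar}[m],h_2\mathcal C)$ consist of the diagrams with zero diagonal and all squares distinguished. Its preimage is $\iota S_m\mathcal C$. So $\iota S_m\mathcal C\to S_m(h_2\mathcal C)$ has acyclic fibers, and
$$|\iota S_\bullet\mathcal C|\to|S_\bullet(h_2\mathcal C)|$$
is a $\mathbb Z[1/p]$-homology equivalence. It is a map of connected $E_\infty$-spaces under direct sum. The associated map of spectra is therefore an equivalence after inverting $p$. The target depends only on $h_2\mathcal C$. ∎

**1.6. Objects of exponent $p$.** Let $\mathcal C$ be small and $p$-torsion, and let $M$ be an object with $p\cdot\mathrm{id}_M=0$. There is an additive functor from finite $\mathbb F_p$-vector spaces to $h\mathcal C$ that takes $\mathbb F_p$ to $M$.

The maps $\iota\mathcal C\to\iota h_2\mathcal C\to\iota h\mathcal C$ have acyclic fibers. So the spectra obtained from these three spaces by group completion agree after inverting $p$. We get a map
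$$j_M\colon K(\mathbb F_p)[1/p]\to(\iota h\mathcal C)^{\rm gp}[1/p]\simeq(\iota\mathcal C)^{\rm gp}[1/p]\to K(\mathcal C)[1/p].$$
By construction it is natural for exact functors and for the equivalences of Proposition 1.5(b). If the additive functor lifts to $\mathcal C$, then $j_M$ is the map induced by the lift.

The next proof combines linearization with a localization sequence, as is done rationally for $K(KU)$ in [AR12].

**Lemma 1.7.** *Let $p$ be odd. The maps $K(S_p)[1/p]\to K(\mathbb Z_p)[1/p]$ and $j_{S/p}\colon K(\mathbb F_p)[1/p]\to K(\operatorname{Tors}(S_p))[1/p]$ are equivalences.*

*Proof.* The first claim follows by Waldhausen's argument [Wa78, 2.2], since each map $BGL_r(S_p)\to BGL_r(\mathbb Z_p)$ has acyclic fibers. We have $S_p[1/p]\simeq H\mathbb Q_p$. Comparing the localization sequences for $S_p$ and $\mathbb Z_p$ therefore gives
$$K(\operatorname{Tors}(S_p))[1/p]\simeq K(\operatorname{Tors}(\mathbb Z_p))[1/p].$$
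This takes $j_{S/p}$ to $j_{\mathbb Z/p}$, which is an equivalence by Quillen's dévissage theorem. ∎

**1.8. Orbit categories.** Let $T$ be an autoequivalence of a small dg category $\mathcal P$ over $\mathbb Z$. The dg orbit category $\mathcal P/T$ has the same objects, and mapping complexes $\bigoplus_{j\in\mathbb Z}\operatorname{map}(X,T^jY)$.

We use two theorems of Tabuada. By [Ta15], homotopy $K$-theory sits in a natural cofiber sequence
$$KH(\mathcal P)\xrightarrow{1-T}KH(\mathcal P)\to KH(\mathcal P/T).$$
By [Ta17], which extends a theorem of Weibel for rings, $\mathbb K(-)[1/p]$ is $\mathbb A^1$-invariant on dg categories over $\mathbb Z/p^r$.

**Proposition 1.9.** *If $\mathcal P$ is $p$-torsion, there is a natural cofiber sequence*
$$\mathbb K(\mathcal P)[1/p]\xrightarrow{1-T}\mathbb K(\mathcal P)[1/p]\to\mathbb K(\mathcal P/T)[1/p].$$

*Proof.* The category $\operatorname{Tors}(\mathbb Z)$ is the bounded derived category of finite abelian $p$-groups. It is thus the filtered colimit of the categories $D^b(\mathbb Z/p^r)$ of finitely generated modules.

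Let $\mathcal X$ be any $p$-torsion dg category. Since $\mathcal X\otimes\mathbb Z[1/p]=0$, there are Morita equivalences
$$\mathcal X\simeq\mathcal X\otimes_{\mathbb Z}\operatorname{Tors}(\mathbb Z)\simeq\operatorname*{colim}_r\ \mathcal X\otimes_{\mathbb Z}D^b(\mathbb Z/p^r).$$
The $r$-th term is $\mathbb Z/p^r$-linear, so $\mathbb K[1/p]\to KH[1/p]$ is an equivalence on it. Both functors preserve filtered colimits, so they agree on $\mathcal X$. Apply this to $\mathcal P$ and $\mathcal P/T$. ∎

## §2. Invariants of the Morava stabilizer group

**2.1. Lubin–Tate rings.** In this section $p$ is any prime. Let $k=\bar{\mathbb F}_p$, let $\Gamma_n$ be the formal group of height $n$ over $k$, and let $\mathbb S_n=\operatorname{Aut}(\Gamma_n)$. Put $I_t=(p,v_1,\dots,v_{t-1})$ and $d_t=|v_t|=2(p^t-1)$. For $1\le t\le n$, the graded Lubin–Tate ring modulo $I_t$ is
$$A_{n,t}=k[[u_t,\dots,u_{n-1}]][u^{\pm1}],$$
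with $|u|=2$, $v_i=u_iu^{p^i-1}$ and $u_n=1$. Its degree zero part carries the universal deformation $F$ of $\Gamma_n$ of height at least $t$. Its degree two part is the module of invariant differentials of $F$. The group $\mathbb S_n$ acts on $A_{n,t}$, fixing $k$ and $v_t$.

We use two classical results.

(i) The Lubin–Tate theorem holds over any nilpotent thickening; see [LT66] and [Lu18, §3]. Let $N$ be a nilpotent ideal in a $k$-algebra $B$. A formal group over $B$, together with an identification with $\Gamma_n$ over $B/N$, is pulled back from the universal deformation along a unique continuous homomorphism, by a unique isomorphism respecting the identifications.

(ii) Let $k'$ be algebraically closed of characteristic $p$. Consider a formal group over $k'[[x]]$ with special fiber of height $s+1$ and generic fiber of height $s$, such that $v_s$ has valuation one. Gross [Gr79, Thm. 3.5] proved that the monodromy homomorphism from the absolute Galois group of $k'((x))$ to $\mathbb S_s$ is onto.

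The next proposition may be known to experts. The use of two commuting stabilizer actions in its proof follows Torii [To03]. See [Ma26] for the related classification of invariant prime ideals.

**Proposition 2.2.** *The ring of invariants $A_{n,t}^{\mathbb S_n}$ is $k[v_t]$ for $1\le t<n$, and is $k[v_n^{\pm1}]$ for $t=n$.*

*Proof.* We induct on $n-t$. For $t=n$, the group acts on $u$ through its quotient $\mathbb F_{p^n}^\times$, which gives the claim. For $t<n$ it suffices to prove:

$(*)$ *A homogeneous invariant that is not divisible by $v_t$ has degree zero.*

Indeed, a nonzero homogeneous invariant is then $v_t^af$, with $f$ invariant of degree zero. By induction $f\equiv c\pmod{v_t}$ for some $c\in k$. If $f\ne c$, dividing $f-c$ by the largest possible power of $v_t$ gives an invariant of negative degree, contrary to $(*)$.

So let $f$ be an invariant of degree $e$ that is not divisible by $v_t$.

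*The case $t=n-1$.* Here $f$ is a unit. If $e\ne0$, one of the elements $(v_t^e/f^{d_t})^{\pm1}$ is a nonzero invariant $h\in k[[u_t]]$ of positive valuation. The field $k((u_t))$ is finite over $k((h))$, so an open subgroup $H\subset\mathbb S_n$ acts trivially on $k[[u_t]]$.

By the definition of the action, the elements of $H$ then lift to automorphisms of $F$. So the image of $\operatorname{End}(F)$ in $\operatorname{End}(\Gamma_n)$ has rank $n^2$ over $\mathbb Z_p$. But $\operatorname{End}(F)$ embeds in the endomorphism ring of the geometric generic fiber, which has rank $(n-1)^2$. This is a contradiction, so $e=0$.

*The case $s=t+1<n$.* Over $C=k[[u_s,\dots,u_{n-1}]][u_s^{-1}]$ the formal group $F$ has height exactly $s$. By Lazard's theorem, the $C$-algebra $D$ that classifies isomorphisms $\Gamma_s\cong F$ is a pro-Galois extension with group $\mathbb S_s$. The group $\mathbb S_n$ also acts on $D$, and the two actions commute.

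Let $k'$ be an algebraic closure of the fraction field of $k[[u_{s+1},\dots,u_{n-1}]]$. By (ii), $D\otimes_Ck'((u_s))$ is a field. By flatness $D$ embeds in it, so $D$ is a domain. By induction $C^{\mathbb S_n}=k$. An element of $D^{\mathbb S_n}$ has a finite $\mathbb S_s$-orbit, whose elementary symmetric functions lie in $C^{\mathbb S_n}$. It is therefore algebraic over $k$. We conclude that $D^{\mathbb S_n}=k$.

For $a\ge1$ let $C_a=(A_{n,t}/v_t^a)[u_s^{-1}]$. Let $D_a$ be the unique ind-étale graded $C_a$-algebra with $D_a/v_t=D[u^{\pm1}]$. Both actions lift uniquely to $D_a$, and $\mathbb S_s$ fixes $C_a$. Over the degree zero part of $D_a$, the formal group $F$ is a deformation of $\Gamma_s$ of height at least $t$. By (i) it is classified by a graded homomorphism
$$\phi_a\colon A_{s,t}/v_t^a\to D_a,\qquad\phi_a(v_t)=v_t.$$
By the uniqueness in (i), these maps are compatible as $a$ varies, they are $\mathbb S_s$-equivariant, and they take values in $D_a^{\mathbb S_n}$.

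Let $w=\phi_a(u)$, an $\mathbb S_n$-invariant unit of degree two. For $i<a$, flatness gives
$$v_t^iD_a/v_t^{i+1}D_a=D[w^{\pm1}]\,v_t^i.$$
The $\mathbb S_n$-invariants of this module are $k[w^{\pm1}]v_t^i$, and $\phi_a$ maps $v_t^iA_{s,t}/v_t^{i+1}A_{s,t}$ isomorphically onto them. Hence $\phi_a$ is an isomorphism onto $D_a^{\mathbb S_n}$.

The image of $f$ in $D_a$ is fixed by both groups. Its preimages under the $\phi_a$ therefore define an $\mathbb S_s$-invariant element of $A_{s,t}$ of degree $e$. This element is not divisible by $v_t$, because $A_{n,s}$ embeds in $D[u^{\pm1}]$. Since $t=s-1$, the first case gives $e=0$. ∎

Let $E=E(n)$ be Johnson–Wilson theory, with $E_*=\mathbb Z_{(p)}[v_1,\dots,v_{n-1},v_n^{\pm1}]$. We write $\operatorname{Prim}$ for the primitives in a graded $E_*E$-comodule.

**Corollary 2.3.** *The graded ring $\lim_i\operatorname{Prim}\bigl(E_*/(I_t+I_n^i)\bigr)$ is $\mathbb F_p[v_t]$ for $1\le t<n$, and is $\mathbb F_p[v_n^{\pm1}]$ for $t=n$.*

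*Proof.* The element $v_t$ is primitive modulo $I_t$. Conversely, the structure map $\theta\colon E_*\to A_{n,t}$ embeds the degreewise $I_n$-adic completion of $E_*/I_t$ in $A_{n,t}$. Each $g\in\mathbb S_n$ determines a strict isomorphism of graded formal group laws. This is classified by a map $E_*E\to A_{n,t}$ that restricts to $\theta$ and $g\theta$ along the two units. A compatible system of primitives therefore maps to an invariant, and Proposition 2.2 applies. ∎

## §3. Algebraic K-theory of completed comodules

From now on we assume $2p-2>n^2+n$. In particular, $p$ is odd.

**3.1. The completed unit.** Let $\mathcal A$ be the category of graded $E_*E$-comodules. Write $M(j)$ for the shift that raises internal degrees by $j$. Under our hypothesis $\mathcal A$ has injective dimension $n^2+n$; see [PP21].

It follows that every complex of injectives computes maps in the derived category $D(\mathcal A)$. Moreover, a complex with homology in degrees $[a,b]$ is equivalent to a complex of injectives in degrees $[a-n^2-n,b]$. Here either bound may be infinite.

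The category $D(\mathcal A)$ is closed symmetric monoidal under the derived tensor product $\otimes$ over $E_*$; see [BR11]. Let $\mathcal Q$ be the thick subcategory generated by the $E_*(j)$. Its objects are dualizable, with bounded, finitely generated homology. It is closed under duals and tensor products, and it contains each $E_*/I_t$.

By [HS99, 4.22 and 7.10] there is a tower of generalized Moore spectra $S/J_i$ such that
$$L_{K(n)}S\simeq\operatorname*{holim}_i L_nS/J_i.$$
The ideals $J_i$ are generated by invariant regular sequences, and are cofinal with the powers of $I_n$. The $E$-homology of the tower is the tower of projections between the comodules $E_*/J_i$, which lie in $\mathcal Q$. We define
$$\hat E=\operatorname*{holim}_iE_*/J_i\in D(\mathcal A).$$
The bound on injective resolutions shows that $\hat E$ has bounded homology.

**Lemma 3.2.** *Let $X,Y\in\mathcal Q$.*

*(a) If $Y$ is a comodule, then $Y\otimes\hat E\simeq\operatorname{holim}_iY/J_iY$.*

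*(b) If the homology of $Y$ is $I_n$-power torsion, then $Y\to Y\otimes\hat E$ is an equivalence.*

*(c) The restriction $\operatorname{map}(X\otimes\hat E,Y\otimes\hat E)\to\operatorname{map}(X,Y\otimes\hat E)$ is an equivalence.*

*Proof.* Since $Y$ is dualizable, $Y\otimes\hat E\simeq\operatorname{holim}_iY\otimes E_*/J_i$. For a finitely generated comodule $N$, the Artin–Rees lemma shows that the towers $\operatorname{Tor}_s^{E_*}(N,E_*/J_i)$ are pro-zero for $s>0$. They vanish for $s>n$. Hence
$$\operatorname*{holim}_i N\otimes E_*/J_i\simeq\operatorname*{holim}_iN/J_iN.$$
This proves (a). It also proves (b), by induction over the finite Postnikov tower of $Y$.

(c) Let $Z$ be the cofiber of $E_*\to\hat E$. By (b), $Z\otimes(Y\otimes E_*/J_i)^\vee=0$. Hence $\operatorname{map}(X\otimes Z,Y\otimes E_*/J_i)=0$ for all $i$. Now pass to the limit. ∎

**3.3. The height filtration.** For $1\le t\le n+1$ let
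$$X_t=E_*/I_t\otimes\hat E,$$
and let $\mathcal P_t\subset D(\mathcal A)$ be the thick subcategory generated by the shifts $X_t(j)$. These categories are small and $p$-torsion. The cofiber sequences
$$X_t(d_t)\xrightarrow{v_t}X_t\to X_{t+1}$$
show that $\mathcal P_1\supset\dots\supset\mathcal P_{n+1}=0$.

**Lemma 3.4.** *Let $1\le t\le n$. The Verdier quotient $\mathcal P_t/\mathcal P_{t+1}$ is generated, as a thick subcategory, by $\bigoplus_{0\le j<d_t}X_t(j)$. The endomorphism ring $B_t$ of this generator is coconnective, with $\pi_0B_t=\prod_{0\le j<d_t}\mathbb F_p$.*

*Proof.* The map $v_t$ becomes invertible in the quotient, which gives the first claim. By Lemma 3.2(a) and (c),
$$\operatorname{map}(X_t(j),X_t)\simeq\operatorname*{holim}_i\operatorname{map}\bigl(E_*/I_t(j),\,E_*/(I_t+J_i)\bigr).$$
Mapping spectra between comodules are coconnective. So this spectrum is coconnective, and its $\pi_0$ is the degree $j$ part of the ring in Corollary 2.3.

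Consider the sequence $X_t\to X_t(-d_t)\to X_t(-2d_t)\to\cdots$ of multiplications by $v_t$. Its cofibers lie in $\mathcal P_{t+1}$. We claim that, as an ind-object, it is right orthogonal to $\mathcal P_{t+1}$. By Lemma 3.2(c),
$$\operatorname{map}(X_{t+1}(j),X_t)\simeq\operatorname{map}\bigl(E_*(j),\,(E_*/I_{t+1})^\vee\otimes E_*/I_t\otimes\hat E\bigr).$$
The self-map $1\otimes v_t$ of the bounded complex $(E_*/I_{t+1})^\vee\otimes E_*/I_t$ is zero on homology. It is therefore nilpotent, which proves the claim.

The mapping spectrum from $X_t(j)$ to $X_t$ in the quotient is thus
$$\operatorname*{colim}_r\operatorname{map}(X_t(j),X_t(-rd_t)).$$
It is coconnective, and its $\pi_0$ is the degree $j$ part of $\mathbb F_p[v_t^{\pm1}]$. That is $\mathbb F_p$ if $d_t$ divides $j$, and zero otherwise. ∎

Let $T$ be the autoequivalence $TX=\Sigma^{-1}X(1)$. It preserves each $\mathcal P_t$, and the internal shift acts on $K$-theory as $-T$. The functor $W\mapsto(W\otimes_{\mathbb F_p}E_*/I_t)\otimes\hat E$ on finite $\mathbb F_p$-vector spaces induces a map
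$$f_t\colon K(\mathbb F_p)\to K(\mathcal P_t).$$
Define
$$g_t=\prod_{s=t}^n(1-T^{d_s})\qquad\text{and}\qquad\Lambda_t=\mathbb Z[T]/(g_t).$$
The abelian group $\Lambda_t$ is free on the $T^a$ with $0\le a<\deg g_t$. We write $K(\mathbb F_p)\otimes\Lambda_t$ for the corresponding wedge of copies of $K(\mathbb F_p)$.

**Proposition 3.5.** *The map $g_tf_t$ is null-homotopic. The maps $T^af_t$ define an equivalence*
$$K(\mathbb F_p)\otimes\Lambda_t\xrightarrow{\ \simeq\ }K(\mathcal P_t)$$
*that commutes with $T$ up to homotopy. Furthermore, $\mathbb K_{-1}(\mathcal P_t)=0$.*

*Proof.* We use descending induction, starting with the trivial case $t=n+1$. The cofiber sequence in 3.3 extends to one of functors of $W$. Since $d_t$ is even, the additivity theorem gives
$$f_{t+1}\simeq(1-T^{d_t})f_t$$
as maps to $K(\mathcal P_t)$. Hence $g_tf_t\simeq g_{t+1}f_{t+1}\simeq0$, which also gives the compatibility with $T$.

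By induction $\mathbb K_{-1}(\mathcal P_{t+1})=0$. So there is a cofiber sequence
$$K(\mathcal P_{t+1})\to K(\mathcal P_t)\to K(B_t).$$
By Lemma 3.4 and Theorem 1.2, the maps $T^af_t$ with $0\le a<d_t$ give an equivalence from a wedge of copies of $K(\mathbb F_p)$ to $K(B_t)$. By induction, the maps $T^bf_{t+1}$ with $0\le b<\deg g_{t+1}$ do the same for $K(\mathcal P_{t+1})$. The corresponding polynomials $T^a$ and $T^b(1-T^{d_t})$ form a basis of $\Lambda_t$. This proves the equivalence.

Finally, $\mathbb K_{-1}(B_t)=0$ by Theorem 1.2, so $\mathbb K_{-1}(\mathcal P_t)=0$. ∎

*Remark 3.6.* Let $\mathcal P'_t$ be generated by the shifts of the uncompleted comodule $E_*/I_t$. Its primitives contain $v_t$ and embed in the ring of Corollary 2.3, so they equal that ring. Lemma 3.4 and Proposition 3.5 therefore hold for the $\mathcal P'_t$, by the same proofs with $\hat E$ omitted. Note that $\mathcal P'_n=\mathcal P_n$, by Lemma 3.2(b).

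## §4. The K(n)-local sphere

**4.1. Franke's model.** A differential comodule is a graded comodule with a square-zero self-map of degree $-1$. Let $D^{\rm per}$ be the stable category obtained from these by inverting the homology isomorphisms.

There is a functor $P\colon D(\mathcal A)\to D^{\rm per}$ that takes a chain complex $C$ to $\bigoplus_sC_s(s)$. Its right adjoint $U$ takes $M$ to the complex with $M(-s)$ in degree $s$. Both constructions preserve homology isomorphisms, and $U$ is conservative. We have
$$PT\cong P\qquad\text{and}\qquad UP\cong\bigoplus_{j\in\mathbb Z}T^j.$$

The following theorem, conjectured by Franke, is [PP21, Thm. 1.1 and Ex. 1.3]. The compatibility with homology is part of the construction, which compares two Goerss–Hopkins towers over their common bottom stage $\mathcal A$.

**Theorem 4.2 (Patchkoria–Pstrągowski).** *Let $m=2p-2-n^2-n>0$, and let $\mathrm{Sp}_E$ be the category of $E$-local spectra. There is an equivalence of homotopy $m$-categories $h_m\mathrm{Sp}_E\simeq h_mD^{\rm per}$, under which $E$-homology corresponds to homology.*

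Since $m$ is even, we have $m\ge2$. We obtain an equivalence $\Phi\colon h_2\mathrm{Sp}_E\to h_2D^{\rm per}$. For the rest of the paper let $R=L_{K(n)}S$.

**Lemma 4.3.** *(a) If $X,Y\in D(\mathcal A)$ have bounded homology, then*
$$\bigoplus_j\operatorname{map}(X,T^jY)\simeq\operatorname{map}(PX,PY).$$

*(b) Call a comodule sparse if it is concentrated in degrees divisible by $2p-2$. An object of $D^{\rm per}$ with sparse homology $M$ is isomorphic to $PM$. For sparse $M$ and $N$, we have $[PM,PN]=\operatorname{Hom}(M,N)$.*

*(c) There is an isomorphism $\Phi R\cong P\hat E$.*

*Proof.* (a) The right side is $\operatorname{map}(X,\bigoplus_jT^jY)$. By the bound on injective resolutions in 3.1, the summand $\bigoplus_{|j|>r}T^jY$ contributes nothing to a given homotopy group once $r$ is large.

(b) Put $q=2p-2$. The category $\mathcal A$ splits as a product according to internal degree modulo $q$. By (a),
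$$[PM,PN]=\bigoplus_s\operatorname{Ext}^s(M,N(-s)).$$
A nonzero term must have $q\mid s$ and $0\le s\le n^2+n<q$. So only $s=0$ occurs.

Now let $Y$ have sparse homology $M$. The sparse summand $Y_0$ of $UY$ has homology only in homological degrees divisible by $q$, and $H_0Y_0=M$. The map $\tau_{\ge0}Y_0\to M$ has a section, since the obstruction lies in $[M,\Sigma\tau_{\ge q}Y_0]=0$. The resulting map $M\to UY$ is adjoint to a homology isomorphism $PM\to Y$.

(c) By (b), $\Phi$ takes the tower $L_nS/J_i$ to a tower isomorphic to $P(E_*/J_i)$ in the homotopy category. So $\Phi R\cong\operatorname{holim}_iP(E_*/J_i)$, by Proposition 1.5(a).

If $Y$ has bounded homology, a bounded injective resolution shows that $UPY\simeq\prod_jT^jY$. This applies to $\hat E$ and to each $E_*/J_i$. Hence the map $P\hat E\to\operatorname{holim}_iP(E_*/J_i)$ becomes an equivalence after applying $U$, and so it is an equivalence. ∎

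**Proposition 4.4.** *There is an equivalence*
$$K(\operatorname{Tors}(R))[1/p]\simeq K(\mathbb F_p)[1/p]\vee\Sigma K(\mathbb F_p)[1/p],$$
*under which $j_{R/p}$ is the inclusion of the first summand.*

*Proof.* Since $S\to R$ is a localization map, $\operatorname{map}_S(R,R)\simeq\operatorname{map}_S(S,R)\simeq R$. So the forgetful functor $\operatorname{Perf}(R)\to\mathrm{Sp}_E$ is fully faithful. It identifies $\operatorname{Tors}(R)$ with the thick subcategory generated by $R/p$.

For $1\le t\le n$, let $\mathcal O_t\subset D^{\rm per}$ be the thick subcategory generated by $PX_t$. By Lemma 4.3(c), $\Phi(R/p)\cong PX_1$. So Proposition 1.5 gives
$$K(\operatorname{Tors}(R))[1/p]\simeq K(\mathcal O_1)[1/p].$$
By 1.6, this takes $j_{R/p}$ to $P\circ f_1$.

By Lemma 4.3(a), $P$ induces a Morita equivalence $\mathcal P_t/T\to\mathcal O_t$. We apply Proposition 1.9. Since $\mathbb K_{-1}(\mathcal P_t)=0$, we may pass to connective covers. By Proposition 3.5 the result is a cofiber sequence
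$$K(\mathbb F_p)[1/p]\otimes\Lambda_t\xrightarrow{1-T}K(\mathbb F_p)[1/p]\otimes\Lambda_t\to K(\mathcal O_t)[1/p].$$

The polynomial $g_t$ is divisible by $1-T$. So multiplication by $1-T$ on $\Lambda_t$ has cokernel $\mathbb Z$, generated by $1$. Its kernel is $\mathbb Z$, generated by $g_t/(1-T)$. In suitable bases it is the direct sum of an identity matrix and the zero map $\mathbb Z\to\mathbb Z\cdot1$. The cofiber therefore splits as claimed. ∎

**Theorem 4.5.** *There is an equivalence*
$$K(R)[1/p]\simeq K(\mathbb Z_p)[1/p]\vee\Sigma K(\mathbb F_p)[1/p],$$
*under which the unit map from $K(S_p)[1/p]\simeq K(\mathbb Z_p)[1/p]$ is the inclusion of the first summand.*

*Proof.* The unit map gives a commutative diagram
$$\begin{array}{ccccc}K(\operatorname{Tors}(S_p))&\to&K(S_p)&\to&K(\mathbb Q_p)\\ \downarrow&&\downarrow&&\downarrow\\ K(\operatorname{Tors}(R))&\to&K(R)&\to&K(R[1/p]).\end{array}$$
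By [BSSW24, Thm. A], $\pi_*R[1/p]$ is an exterior algebra over $\mathbb Q_p$ on classes in degrees $-1,-3,\dots,1-2n$. So $R[1/p]$ is coconnective with $\pi_0=\mathbb Q_p$, and the right vertical map is an equivalence by Theorem 1.2.

In particular $K_0(R[1/p])=\mathbb Z$, generated by the free module. Both rows are therefore cofiber sequences, and the left square is a pushout.

Now invert $p$. By Lemma 1.7, the upper left corner is identified with $K(\mathbb F_p)[1/p]$ by $j_{S/p}$. By naturality the left vertical map becomes $j_{R/p}$. This is the inclusion of a wedge summand with complement $\Sigma K(\mathbb F_p)[1/p]$, by Proposition 4.4. The same then holds for its pushout, the unit map. Lemma 1.7 identifies the source of the unit map with $K(\mathbb Z_p)[1/p]$. ∎

**4.6. The $E(n)$-local sphere.** The map $L_nS\to L_nS_p$ is an equivalence modulo $p$. So the forgetful functor identifies $\operatorname{Tors}(L_nS_p)$ with the thick subcategory of $\mathrm{Sp}_E$ generated by $L_nS/p$. With these identifications, base change $\operatorname{Tors}(L_nS_p)\to\operatorname{Tors}(R)$ is $K(n)$-localization.

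**Theorem 4.7.** *The map $K(L_nS_p)[1/p]\to K(R)[1/p]$ is an equivalence.*

*Proof.* We invert $p$ in all $K$-groups. Since $L_nS_p[1/p]\simeq H\mathbb Q_p$, the localization sequences reduce the claim to one about the categories $\operatorname{Tors}(L_nS_p)$ and $\operatorname{Tors}(R)$.

By Lemma 4.3(b), $\Phi$ takes the first category to the thick subcategory $\mathcal O'_1$ generated by $P(E_*/p)$. By Remark 3.6, the proof of Proposition 4.4 applies to $\mathcal O'_1$ as well. Both $\mathcal O_1$ and $\mathcal O'_1$ contain $\mathcal O_n$. Let $\mathcal V\subset\mathrm{Sp}_E$ be the thick subcategory corresponding to $\mathcal O_n$. Its objects lie in $\operatorname{Tors}(R)$, so they are $K(n)$-local. Hence base change is the identity on $\mathcal V$.

The cofiber sequences in the proof of Proposition 4.4 give short exact sequences
$$0\to K_i(\mathbb F_p)\xrightarrow{Pf_t}K_i(\mathcal O_t)\xrightarrow{\partial_t}\ker\bigl(1-T\mid K_{i-1}(\mathcal P_t)\bigr)\to0,$$
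where $\partial_t$ commutes with the inclusions. The map $\frac{g_t}{1-T}f_t$ takes $K_{i-1}(\mathbb F_p)$ isomorphically onto the right-hand term. In $K(\mathcal P_1)$ we have
$$\frac{g_n}{1-T}f_n\simeq\frac{g_1}{1-T}f_1.$$
So the inclusion identifies the right-hand terms for $t=n$ and $t=1$.

It follows that $K_i(\mathcal V)$ maps onto $K_i(\operatorname{Tors}(R))/\operatorname{im}j_{R/p}$, with kernel corresponding to $\ker\partial_n$. By the same argument it maps onto $K_i(\operatorname{Tors}(L_nS_p))/\operatorname{im}j_{L_nS/p}$, with the same kernel. Base change thus induces an isomorphism of these two quotients. It also takes the injection $j_{L_nS/p}$ to the injection $j_{R/p}$. The five lemma completes the proof. ∎

*Remark 4.8.* Theorem 4.5 does not hold without inverting $p$. Already for $n=1$, Levy finds an infinitely generated $p$-primary contribution from topological cyclic homology [Le22, Thm. A].

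Section 2 applies at every prime. The restriction on $p$ enters through the injective dimension of $\mathcal A$ and through Theorem 4.2. We do not know whether Theorems 4.5 and 4.7 remain true when $n\ge2$ and $2p-2\le n^2+n$.
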